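# Tight bounds for delay-robust routes in temporal graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delay-Robust Route asks for a vertex sequence in a temporal graph that can still be followed when any $x$ of the $m$ time arcs are delayed. Füchsle, Molter, Niedermeier and Renken solved it in time $O(|V|^3m^{2x}x^2)$, and proved it NP-complete for bandwidth 3 and W[1]-hard for $x$. We give an $O(x^2m^x\log m)$ algorithm and show that, under SETH, the exponent $x$ is optimal for every fixed $x\ge2$. The lower bound holds for bandwidth 2, where the problem is also NP-complete and XNLP-complete for $x$. We also settle the three parameters they left open. The optimal exponent is $\mathrm{vc}-1$ for vertex cover number $\mathrm{vc}$ and $\ell\pm O(1)$ for $\ell$ labels per edge, both under SETH. It is $\Theta(\sqrt f)$ for timed feedback vertex number $f$, under ETH.

## 1. Introduction

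### The problem

A temporal graph has a vertex set $V$ and a set $E$ of $m$ *time arcs* $a=(v,w,t,\lambda)$, with integers $t,\lambda\ge0$. Write $\mathrm{dep}(a)=t$ and $\mathrm{arr}(a)=t+\lambda$. A *link* is an ordered pair $e=(v,w)$ that carries at least one time arc. Its arcs form the set $E_e$, and their departure times form the set $T_e$. The *underlying graph* consists of the links with directions ignored.

A *route* is a simple path $e_1,\dots,e_r$ of links starting at a given vertex $s$. Given a delay $\delta$ and a set $D\subseteq E$ of delayed arcs, its earliest arrival times are $t_0(D)=0$ and
$$t_i(D)=\min\{\mathrm{arr}(a)+\delta\,[a\in D] : a\in E_{e_i},\ \mathrm{dep}(a)\ge t_{i-1}(D)\},$$
where $\min\emptyset=\infty$. The route is *$x$-robust* if $t_r(D)<\infty$ whenever $|D|\le x$.

**Delay-Robust Route (DRR).** Given $(V,E)$, $s$, $z$, $x$ and $\delta$, is there an $x$-robust route from $s$ to $z$?

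This is the problem of [1], where it is shown that allowing repeated vertices, or delaying departures too, does not change the answer. We assume that $s\ne z$, $m\ge 2$ and $x\le m$, and that there are no loops or isolated vertices. Arithmetic on times and table indices has unit cost.

Besides $x$, we use three parameters.

- $\mathrm{vc}$ is the vertex cover number of the underlying graph.
- $\ell$ is the maximum number of time arcs (labels) on one underlying edge.
- $f$ is the timed feedback vertex number [2]. It is the least size of a set $X$ of vertex–time pairs such that the underlying graph becomes a forest after deleting every arc $(v,w,t,\lambda)$ with $(v,t)\in X$ or $(w,t)\in X$.

### Previous results

Füchsle, Molter, Niedermeier and Renken [1] proved the following about DRR.

- It is NP-complete for underlying bandwidth 3, even with zero traversal times and any fixed $\delta\ge1$. It is polynomial on forests.
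- It is W[1]-hard for the sum of $x$, the feedback vertex number and the length of a longest $s$–$z$ path.
- It is solvable in time $O(|V|^3m^{2x}x^2)$ and in time $2^{O(xf\log f)}m^{O(1)}$. It is fixed-parameter tractable (FPT) for the feedback edge number.

They asked for the complexity with respect to each of $\ell$, $\mathrm{vc}$ and $f$. To our knowledge, these bounds have not been improved and the three questions have remained open.

### New results

A *triangle chain* is obtained from a path by extending some pairwise disjoint edges to triangles, each with its own new vertex. It has bandwidth at most 2 and maximum degree at most 3. ETH and SETH denote the Exponential Time Hypothesis and its strong version.

**Theorem 1 (number of delays).**

- (a) For $x\ge1$, DRR is solvable in time $O(x^2m^x\log m)$.
- (b) Under SETH, there is no $O(m^{x-\varepsilon})$ algorithm for any fixed $x\ge2$ and $\varepsilon>0$.
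- (c) DRR is NP-complete. Parameterized by $x$, it is XNLP-complete, and hence W[$t$]-hard for every $t$.

Parts (b) and (c) hold on triangle chains with zero traversal times and any fixed $\delta\ge1$.

Bandwidth 2 is best possible, since graphs of bandwidth 1 are forests.

**Theorem 2 (vertex cover).**

- (a) If $\mathrm{vc}\le k$, where $k\ge2$, then DRR is solvable in time $k^{O(k)}m^{k-1}\log m$.
- (b) Under SETH, there is no $O(m^{k-1-\varepsilon})$ algorithm for instances with $\mathrm{vc}\le k$, for any fixed $k\ge3$ and $\varepsilon>0$.
- (c) DRR is W[2]-hard for $\mathrm{vc}$.

**Theorem 3 (labels and timed feedback vertices).**

- (a) DRR is solvable in time $m^{\ell+O(1)}$ and in time $m^{O(1+\sqrt f)}$.
- (b) Under SETH, there is no $O(m^{\ell-2-\varepsilon})$ algorithm for any fixed $\ell\ge4$ and $\varepsilon>0$.
- (c) Under ETH, there is no $F(f)\,m^{o(\sqrt f)}$ algorithm for any function $F$.

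**Theorem 4 (all combinations).** DRR is solvable in each of the times
$$2^{x+\ell}m^{O(1)},\qquad 2^{O(x+f)}m^{O(1)},\qquad 2^{O(\ell\cdot \mathrm{vc})}m^{O(1)}.$$
It is W[1]-hard for every combination of $x,\ell,\mathrm{vc},f$ that contains none of the pairs $\{x,\ell\}$, $\{x,f\}$, $\{\ell,\mathrm{vc}\}$.

In particular, DRR is W[1]-hard for $x+\mathrm{vc}$. This implies the W[1]-hardness theorem of [1], because the feedback vertex number is at most $\mathrm{vc}$ and every path has length at most $2\,\mathrm{vc}$.

## 2. Two recurrences

Vectors are compared coordinatewise. For $S\subseteq\mathbb Z$, let $\lceil t\rceil_S=\min\{t'\in S:t'\ge t\}$. We apply this rounding to vectors coordinatewise.

### 2.1 Profiles

The first recurrence is from [1]. Let $r_1\le r_2\le\cdots$ be the arrival times, with multiplicity, of the arcs of $e$ departing at time $t$ or later. Pad this list with $\infty$. If we reach the tail of $e$ at time $t$ and at most $y$ arcs of $e$ are delayed, the worst arrival time is
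$$\alpha_e(t,y)=\min\{r_1+\delta,\ r_{y+1}\}.$$
For a vector $A=(A_0,\dots,A_x)$, define
$$\Phi_e(A)_y=\max_{0\le j\le y}\alpha_e(A_j,y-j).$$
The *profile* of a walk $e_1,\dots,e_r$ from $s$ is $\Phi_{e_r}\circ\dots\circ\Phi_{e_1}(0,\dots,0)$.

For a route, entry $y$ of the profile equals $\max_{|D|\le y}t_r(D)$. This follows by induction: the delays split between the last link and the earlier links, and a later arrival is never better. So a route is $x$-robust exactly when its profile is finite.

The following properties are immediate from the formulas.

- **(P1)** If $A\le A'$, then $\Phi_e(A)\le\Phi_e(A')$. Also $A\le\Phi_e(A)$.
- **(P2)** The entries of $\Phi_e(A)$ are nondecreasing, and entry $y$ depends only on $A_0,\dots,A_y$.
- **(P3)** $\Phi_e(A)=\Phi_e(\lceil A\rceil_{T_e})$. If this vector is finite, so is $\lceil A\rceil_{T_e}$.

By (P1), deleting a closed subwalk never increases the profile. Hence **an instance is positive if and only if some $s$–$z$ walk has a finite profile**.

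**Lemma 5.** Let $A_0\le\dots\le A_x$. Suppose there are pairwise distinct arcs $a_0,\dots,a_x\in E_e$ such that $a_y$ has the earliest arrival among the arcs of $e$ departing at time $A_y$ or later. Then $\Phi_e(A)_y=\mathrm{arr}(a_y)$ for all $y$.

*Proof.* We have $\alpha_e(A_y,0)=\mathrm{arr}(a_y)$. For $j\le y$, the $y-j+1$ arcs $a_j,\dots,a_y$ all depart at time $A_j$ or later and arrive by $\mathrm{arr}(a_y)$. Thus $\alpha_e(A_j,y-j)\le \mathrm{arr}(a_y)$. ∎

### 2.2 Costs

The second recurrence exchanges the roles of time and delay budget. For a route $e_1,\dots,e_r$, let
$$C_i(\tau)=\min\{|D|:t_i(D)>\tau\}.$$
This is nondecreasing in $\tau$. We have $C_i(-1)=0$, and $C_0(\tau)=\infty$ for $\tau\ge0$. The route is $x$-robust exactly when
$$C_{r-1}(\max T_{e_r})>x.\tag{1}$$
Define the cost of an arc by
$$\kappa_\tau(a)=\begin{cases}0&\text{if }\tau<\mathrm{arr}(a),\\ 1&\text{if }\mathrm{arr}(a)\le\tau<\mathrm{arr}(a)+\delta,\\ \infty&\text{otherwise.}\end{cases}$$

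**Lemma 6.** Let $T_{e_i}=\{\theta_1<\dots<\theta_p\}$ and $\theta_0=-1$. Then
$$C_i(\tau)=\min_{0\le j\le p}\Big(C_{i-1}(\theta_j)+\sum_{a\in E_{e_i},\ \mathrm{dep}(a)>\theta_j}\kappa_\tau(a)\Big).\tag{2}$$

*Proof.* Suppose term $j$ is finite. Force $t_{i-1}>\theta_j$ with $C_{i-1}(\theta_j)$ delays, and delay all arcs of cost 1 in the sum. This forces $t_i>\tau$.

Conversely, suppose $t_i(D)>\tau$, and take the largest $j$ with $t_{i-1}(D)>\theta_j$. Then $D$ has at least $C_{i-1}(\theta_j)$ arcs on earlier links. Every arc in the sum can be boarded. So none of them has infinite cost, and those of cost 1 belong to $D$. ∎

## 3. Algorithms

### 3.1 Proof of Theorem 1(a)

We store the first $x$ entries of a profile in the nodes of an auxiliary graph and treat the last entry as a distance label.

Let $T_v$ be the set of departure times of arcs leaving $v$. Write a vector in the form $(p,t)$, where $p$ consists of its first $x$ entries. By (P2), the first $x$ entries of $\Phi_e(p,t)$ do not depend on $t$. Call them $\Psi_e(p)$.

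The auxiliary graph has a sink, and a node $(v,p)$ for every $v\neq z$ and $p\in T_v^x$. Each edge carries a function that updates the label.

- A *waiting edge* goes from $(v,p)$ to $(v,p')$, where $p'$ is obtained by raising one entry of $p$ to the next element of $T_v$. Its function is the identity.
- For each link $e=(v,w)$ with $v\ne z$ and each $p\in T_e^x$, a *travel edge* leaves $(v,p)$ with function $t\mapsto\Phi_e(p,t)_x$. If $w=z$, it ends at the sink. Otherwise it ends at $(w,\lceil\Psi_e(p)\rceil_{T_w})$, and it is omitted if this vector is not finite.

Reject if $T_s$ is empty. Otherwise start at $(s,(\min T_s,\dots,\min T_s))$ with label 0. We claim that the sink can be reached with a finite label exactly when the instance is positive.

If $(v,p)$ is reached with label $t$, then induction and (P1) give an $s$–$v$ walk with profile at most $(p,t)$. So a finite label at the sink gives an $s$–$z$ walk whose last profile entry is finite. By (P2), its whole profile is finite.

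Conversely, follow a robust route. Suppose a prefix ends at $v$ with profile $(p,t)$, and that we have reached $(v,\lceil p\rceil_{T_v})$ with label $t$. Let $e$ be the next link. The vector $\lceil p\rceil_{T_e}$ is finite by (P3). Since $T_e\subseteq T_v$, waiting edges lead to $(v,\lceil p\rceil_{T_e})$. By (P3), the travel edge for $e$ then restores the invariant for the next prefix, or reaches the sink with a finite label. This proves the claim.

Every edge function $\varphi$ is nondecreasing and satisfies $\varphi(t)\ge t$. Therefore Dijkstra's algorithm computes the minimum labels [3].

There are at most $1+\sum_v|T_v|^x\le1+m^x$ nodes, at most $xm^x$ waiting edges, and at most $\sum_e|T_e|^x\le m^x$ travel edges. In time $O(mx+m\log m)$, precompute $r_1,\dots,r_{x+1}$ for each link and each of its departure times. A travel edge can then be evaluated in time $O(x^2\log m)$. A heap operation costs $O(x\log m)$. The total time is $O(x^2m^x\log m)$. ∎

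### 3.2 Proof of Theorem 3(a) and the algorithms of Theorem 4

By (P2) and (P3), a finite profile immediately after link $e$ is determined by a nondecreasing vector in $T_e^{x+1}$. If $|T_e|\le p$, the number of such vectors is at most
$$\binom{x+p}{x+1}\le\min\{2^{x+p},\,(x+2)^{p}\}.\tag{3}$$

**Labels.** By (3), walks give rise to at most $1+m\binom{x+\ell}{x+1}$ pairs consisting of an end vertex and a finite profile. A graph search lists them with polynomial work per pair. This takes time $2^{x+\ell}m^{O(1)}$. Since $x,\ell\le m$, we have $(x+2)^\ell=O(m^\ell)$, so it also takes time $m^{\ell+O(1)}$.

A route carries at most $2\ell\cdot\mathrm{vc}$ arcs. We may therefore replace $x$ by $\min\{x,2\ell\cdot\mathrm{vc}\}$, which gives time $2^{O(\ell\cdot\mathrm{vc})}m^{O(1)}$.

**Timed feedback vertices.** As in [1], we discard dominated profiles. Let $\mathcal F_j(v)$ be the set of minimal vectors among the finite profiles of $s$–$v$ walks with at most $j$ links. By (P1), $\mathcal F_{j+1}(w)$ consists of the minimal finite vectors in
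$$\mathcal F_j(w)\cup\{\Phi_{(v,w)}(A):(v,w)\text{ is a link},\ A\in\mathcal F_j(v)\}.$$
We accept if $\mathcal F_{|V|}(z)\ne\emptyset$.

Deleting closed subwalks increases neither length nor profile. So every member of $\mathcal F_j(v)$ is the profile of a route. The running time is thus polynomial in $m$ and $P$, where $P$ is the maximum number of finite profiles of routes to one vertex.

To bound $P$, fix a minimum timed feedback vertex set $X$. The algorithm does not need to know it. Put $X_v=\{t:(v,t)\in X\}$. Call a link *special* if its underlying edge is not in the forest left by deleting $X$. A special link $e=(v,w)$ satisfies $T_e\subseteq X_v\cup X_w$, and hence $|T_e|\le f$.

After its last special link, or throughout if there is none, a route follows the unique forest path to its end vertex. By (3), $P\le1+m2^{x+f}$. This gives time $2^{O(x+f)}m^{O(1)}$.

For the other bound, call $v$ *heavy* if $|X_v|>\sqrt f$. There are at most $\sqrt f$ heavy vertices. Call a special link *heavy* if it has a heavy end, and *light* otherwise. A light link has at most $2\sqrt f$ departure times. A route is simple, so it contains at most $2\sqrt f$ heavy links.

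Consider the part of a route after its last light link, or the whole route if there is none. This part is determined by its endpoints and its ordered list of heavy links, because all remaining pieces are forest paths. Hence
$$P\le\big(1+m(x+2)^{2\sqrt f}\big)(m+1)^{2\sqrt f}=m^{O(1+\sqrt f)}.\qquad∎$$

### 3.3 Proof of Theorem 2(a)

Call a link of a route *inner* if it is neither the first nor the last.

**Lemma 7.** After $O(m\log m)$ preprocessing, a route with $r$ links and $\mu$ arcs on its inner links can be tested for robustness in time $O((r+\mu)\log m)$.

*Proof.* Sort the arcs of every link by departure time and by arrival time. A route with one link is always robust, so let $r\ge2$.

By (1) and (2), we need $C_{r-1}$ at just one point. For $i<r-1$, we need $C_i$ only at $-1$ and at the departure times of the inner link $e_{i+1}$. This is $O(r+\mu)$ values in total.

Each value $C_1(\tau)=\sum_{a\in E_{e_1}}\kappa_\tau(a)$ is found by binary search. For an inner link, sweep $\tau$ upwards and maintain the terms of (2) in an array indexed by $j$. Let any value above $m$ represent $\infty$. An arc $a$ adds 1 to the prefix $\{j:\theta_j<\mathrm{dep}(a)\}$ at time $\mathrm{arr}(a)$, and adds $m+1$ to the same prefix at time $\mathrm{arr}(a)+\delta$. A segment tree supports prefix addition and minimum queries in time $O(\log m)$ each. ∎

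Find a vertex cover $W$ with $|W|\le k$ in time $2^{O(k)}m$. Call an interior vertex of a route *free* if it is not in $W$. Each free vertex fills a gap between two successive $W$-vertices of the route. There are at most $k-1$ such gaps.

The *pattern* of a route is its vertex sequence with the free vertices replaced by blanks. There are $k^{O(k)}$ patterns. We enumerate all $k^{O(k)}|V|^{k-1}$ ways to fill them, and test each resulting route by Lemma 7.

Suppose a fixed link $e$ is inner in a route. If both its ends lie in $W$, then one gap is empty. Otherwise one of its ends is a free vertex, which $e$ determines. In either case at most $k-2$ free vertices remain to be chosen. So $e$ is inner in at most $k^{O(k)}|V|^{k-2}$ routes. Since $|V|\le2m$, the total time is
$$k^{O(k)}\big(|V|^{k-1}+m|V|^{k-2}\big)\log m=k^{O(k)}m^{k-1}\log m.\qquad∎$$

## 4. Lower bounds on triangle chains

### 4.1 Rounding programs

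A *rounding program* has registers $q_0,\dots,q_x$, all initially 0, and a target $g\in\mathbb N^{x+1}$. A *rounding* is a tuple $(S_0,\dots,S_x)$ of subsets of $\mathbb Z$. It replaces every $q_y$ by $\lceil q_y\rceil_{S_y}$, which may be $\infty$. We write $q_y\uparrow S$ for the rounding that uses $S$ for register $y$ and $\mathbb Z$ for the others.

The program is a sequence of instructions. Each instruction offers a choice of two roundings, possibly equal. A run *accepts* if $q\le g$ at the end.

**Lemma 8.** Consider a program with $L$ instructions, and put $M=1+\max_y g_y$. There is a DRR instance with $x$ delays that is positive exactly when the program has an accepting run. Its underlying graph is a triangle chain, its traversal times are zero, and it has $O((L+x+1)(x+1)M)$ arcs. Any $\delta\ge1$ may be prescribed.

*Proof.* We construct the instance for $\delta=1$. Multiplying all times by $\delta$ gives the general case. With zero traversal times and $\delta=1$,
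$$\alpha_e(t,0)=\lceil t\rceil_{T_e},\qquad \alpha_e(t,y)=\lceil t\rceil_{T_e}+1\quad(y\ge1).$$

*Initialization and final test.* Given $\gamma_0<\dots<\gamma_x$, a *$\gamma$-comb* is a path of $x+1$ links, each with departure times $\{\gamma_0,\dots,\gamma_x\}$. We claim that it maps a profile $A$ to $\gamma$ if $A\le\gamma$, and to a profile that is not finite otherwise.

Suppose $A\le\gamma$. This inequality is preserved by each link, because $\gamma_j+1\le\gamma_y$ for $j<y$. After the first link, entry 0 is at least $\gamma_0$, and entry 1, if present, exceeds $\gamma_0$. If entry $i$ exceeds $\gamma_{i-1}$, then one link later entry $i$ is at least $\gamma_i$, and entry $i+1$, if present, exceeds $\gamma_i$. Entries never decrease. So after $x+1$ links the profile is $\gamma$.

Suppose instead that $A_y>\gamma_y$. If $y<x$, then one link later entry $y+1$ exceeds $\gamma_{y+1}$. After at most $x$ links, entry $x$ exceeds $\gamma_x$, and the next link makes it infinite. This proves the claim.

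*Roundings.* Represent the value $q\in\{0,\dots,M\}$ of register $y$ by the time
$$\pi(y,q)=1+y(M+1)+q.$$
The value $M$ stands for all values that are at least $M$. Implement the rounding $(S_0,\dots,S_x)$ by one link with departure times
$$\{\pi(y,q):0\le y\le x,\ q\in(S_y\cap[0,M))\cup\{M\}\}.$$
Different registers use disjoint time intervals. By Lemma 5, the link maps $(\pi(y,q_y))_y$ to $(\pi(y,\min\{\lceil q_y\rceil_{S_y},M\}))_y$.

*The graph.* Start at $s$ with a comb for $\gamma_y=\pi(y,0)$. For each instruction, append a triangle with links $(u,v)$, $(u,u')$ and $(u',v)$, where $u$ is the current end vertex. The first two links implement the two roundings, and the third implements the identity rounding. Follow each triangle by one more identity link leaving $v$. Finish at $z$ with a comb for $\gamma_y=\pi(y,g_y)$.

The $s$–$z$ routes correspond to the runs. A route has a finite profile exactly when its run accepts. ∎

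### 4.2 Orthogonal vectors with one extra register

In $k$-OV, we are given $k$ lists of $N$ vectors in $\{0,1\}^d$. The task is to choose one vector from each list so that, in every coordinate, some chosen vector is 0.

We use the standard reduction from CNF-SAT [4, 5]. Split the $n$ variables into $k$ groups. For each assignment to a group, form the vector with a 0 exactly at the clauses it satisfies. Then $N\le2^{\lceil n/k\rceil}$, and $d$ is the number of clauses. So, for fixed $k\ge2$ and $\varepsilon>0$, an $N^{k-\varepsilon}\,\mathrm{poly}(d,\log N)$ algorithm for $k$-OV refutes SETH.

**Lemma 9.** For $x\ge2$, an $x$-OV instance is equivalent to a rounding program with $x+1$ registers, $O(x(d+\log N))$ instructions, and target entries $O(x^2N+xd)$.

*Proof.* By repeating vectors, assume $N=2^b$ with $b\ge1$. Let list $i$ be $u_{i,0},\dots,u_{i,N-1}$, for $1\le i\le x$. Put $K=x$.

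Register $q_i$ will hold $K$ times the index of the vector chosen from list $i$. Register $q_0$ is a checksum. We use two macros. In a run with finite values, each macro starts and ends with all registers divisible by $K$.

**Add$(i,R,\rho)$.** Here $1\le i\le x$, and both $R>0$ and the entries of the vector $\rho$ are multiples of $K$.

1. Apply $q_y\uparrow\rho_y+R\mathbb Z$ for both $y\in\{0,i\}$.
2. Choose between $q_i\uparrow\mathbb Z\setminus K\mathbb Z$ and $q_0\uparrow\mathbb Z\setminus K\mathbb Z$.
3. Repeat step 1.

Since $K\ge2$, step 2 adds 1 to the chosen register. Steps 2 and 3 together add exactly $R$ to it. Thus the macro increases the sum of the registers by at least $R$. If $q_y\equiv\rho_y\pmod R$ initially for both $y\in\{0,i\}$, its only effect is to add $R$ to the chosen register.

**Test$(c)$.** Here $c$ is a coordinate. Let $Z_{i,c}=\{Ka:0\le a<N,\ u_{i,a}[c]=0\}$.

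1. Apply $q_0\uparrow\mathbb Z\setminus K\mathbb Z$.
2. For $i=1,\dots,x$, choose between $q_i\uparrow Z_{i,c}$ (*certify*) and $q_0\uparrow\mathbb Z\setminus(i+K\mathbb Z)$ (*pass*).
3. Apply $q_0\uparrow K\mathbb Z$.

Call the increase of $q_0$ since the start of this macro the *offset*. It is 1 after step 1. Before choice $i$, the offset lies in $[1,i]$, and it equals $i$ exactly when all earlier choices were passes. This follows by induction: since $i\le K$, pass $i$ raises offset $i$ to $i+1$ and fixes every offset in $[1,i-1]$.

After step 2, the offset is therefore $K+1$ if all choices were passes, and lies in $[1,K]$ otherwise. So the macro adds $2K$ to $q_0$ if all choices were passes, and adds $K$ otherwise.

**The program.** Set
$$g_i=K(N-1)\quad(1\le i\le x),\qquad g_0=xK(N-1)+dK.$$
There are three phases.

- **I.** For $j=b-1,\dots,0$, and for each $i=1,\dots,x$, run Add$(i,K2^j,0)$.
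- **II.** For $c=1,\dots,d$, run Test$(c)$.
- **III.** For $j=0,\dots,b-1$, and for each $i=1,\dots,x$, run Add$(i,K2^j,g)$.

In phase I, each step size divides all earlier ones, so step 1 of Add never changes anything. This phase therefore ends with $q_i=Ka_i$ for $1\le i\le x$, where $0\le a_i<N$. Every choice of $a_1,\dots,a_x$ is possible.

**Soundness.** In an accepting run, the macros increase the sum of the registers by at least
$$2xK(N-1)+dK=\sum_y g_y.$$
The final sum is at most $\sum_y g_y$. So each macro increases the sum by exactly its minimum, which is $R$ for Add and $K$ for Test.

Consequently, each Test leaves $q_1,\dots,q_x$ unchanged and contains at least one certify choice. For every $c$, there is thus an $i$ with $Ka_i\in Z_{i,c}$. The vectors $u_{i,a_i}$ form a solution.

**Completeness.** Let the vectors $u_{i,a_i}$ form a solution. Make the following choices.

- In phase I, choose $q_i$ if bit $j$ of $a_i$ is 1, and choose $q_0$ otherwise.
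- In Test$(c)$, certify one $i$ with $u_{i,a_i}[c]=0$, and pass at all other indices.
- In phase III, make for each pair $(i,j)$ the opposite choice to phase I.

Consider the intended evolution, in which each Add only adds its step size. For every pair $(i,j)$, it adds $K2^j$ once to $q_i$ and once to $q_0$. The tests add $dK$ to $q_0$. So it ends exactly at $g$.

At the start of Add$(i,K2^j,g)$ in phase III, all additions still to come are multiples of $K2^j$. Hence the intended state satisfies $q\equiv g\pmod{K2^j}$, and step 1 changes nothing. By induction, the actual run follows the intended evolution and accepts. ∎

### 4.3 Proof of Theorem 1(b) and (c)

Lemmas 8 and 9 turn an $x$-OV instance into a DRR instance with $x$ delays and
$$m=N\cdot\mathrm{poly}(x,d,\log N)$$
arcs. The construction time obeys a bound of the same form. For fixed $x\ge 2$ and $0<\varepsilon\le1$, an $O(m^{x-\varepsilon})$ algorithm would solve $x$-OV in time $N^{x-\varepsilon}\mathrm{poly}(d,\log N)$. This proves (b).

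Putting each SAT variable in its own group gives $N=2$. The whole reduction is then polynomial, which proves NP-hardness. Lemma 7 gives membership in NP.

XNLP is the class of problems solvable nondeterministically in time $F(k)n^{O(1)}$ and space $F(k)\log n$, where $k$ is the parameter and $n$ is the input size. For membership, guess a walk of at most $|V|$ links, storing only its length, current vertex and profile. A finite profile entry is $0$, $\mathrm{arr}(a)$ or $\mathrm{arr}(a)+\delta$, so it can be stored as a pointer and a flag. Evaluating $\Phi_e$ requires only counting arcs and comparing sums of at most three input numbers. Both can be done in logarithmic space.

For hardness, we use the problem Accepting NNCCM of Bodlaender, Groenland, Nederlof and Swennenhuis [6]. Its input consists of $k$ counters, initially 0, a bound $n$ in unary, and a sequence of checks $(i,j,a,b)$. Before each check, the counters may be increased arbitrarily, up to $n$. The check fails if counter $i$ equals $a$ and counter $j$ equals $b$. Deciding whether all checks can be passed is XNLP-complete for the parameter $k$. XNLP-hardness implies W[$t$]-hardness for all $t$ [6].

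Take $x=k$ and $g=(n,\dots,n)$, leaving $q_0$ unused. Replace each check by the instruction
$$q_i\uparrow\mathbb Z\setminus\{a\}\qquad\text{or}\qquad q_j\uparrow\mathbb Z\setminus\{b\}.$$
In an accepting run of this program, the register values after each instruction form an accepting run of the counter machine.

Conversely, take an accepting run of the machine. At each check, choose an alternative whose set contains the machine's current value of the corresponding counter. By induction, the registers never exceed the machine's counters. So the program accepts.

For these sets, the construction of Lemma 8 is computable in logarithmic space. This proves (c). ∎

## 5. Lower bounds for the other parameters

We reduce from two problems with the same input: nonempty sets $U_1,\dots,U_k\subseteq\mathbb N^d$ and a target $g\in\mathbb N^d$, all written in unary. **Vector Packing** asks for $u_i\in U_i$ with $\sum_i u_i\le g$. **Vector Covering** asks for $u_i\in U_i$ with $\sum_i u_i\ge g$. The following fact is standard.

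**Lemma 10.** Both problems are W[1]-hard for $k+d$.

*Proof.* We reduce from Multicolored Clique [7]. Number the vertices of each color class within $\{1,\dots,N\}$. We may assume that every two classes are joined by an edge. Use two coordinates for each ordered pair $(i,j)$ of distinct colors, and let $g$ be $N$ everywhere.

Create one set per color, with one vector per vertex of that color. Vertex $a$ of color $i$ has entries $(a,N-a)$ at every pair $(i,j)$.

Create also one set per unordered pair of colors, with one vector per edge between them. An edge joining $a$ of color $i$ to $b$ of color $j$ has entries $(N-a,a)$ at $(i,j)$ and $(N-b,b)$ at $(j,i)$. All unspecified entries are 0.

At $(i,j)$, a selection sums to $(N+a-a',N-a+a')$. Here $a$ is the chosen vertex of color $i$, and $a'$ is the end of color $i$ of the chosen edge. Either inequality against $(N,N)$ holds exactly when $a=a'$. So the solutions of both problems are the multicolored cliques. ∎

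### 5.1 Storing vectors in arrival times

**Lemma 11.** Vector Packing reduces to DRR with $\mathrm{vc}\le k+1$, $x=d-1$ and $m=O(dM\sum_i|U_i|)$, where $M=1+\max_y g_y$.

*Proof.* Index the coordinates by $0,\dots,x$. Put $\delta=d(M+1)$ and
$$\pi(i,y,q)=1+(id+y)(M+1)+q,\qquad \tau=\pi(k+1,0,0).$$
The vertices are $s$, $z$, hubs $h_0,\dots,h_k$, and a vertex $v_{i,u}$ for each $u\in U_i$. Below, $y$ ranges over $0,\dots,x$ and $q$ over $0,\dots,M$.

| Link | Departure of each arc | Arrival |
|---|---|---|
| $(s,h_0)$ | $\pi(0,y,0)$ | $\pi(0,y,0)$ |
| $(h_{i-1},v_{i,u})$ | $\pi(i-1,y,q)$ | $\pi(i,y,\min\{q+u[y],M\})$ |
| $(v_{i,u},h_i)$, $i<k$ | $\pi(i,y,q)$ | $\pi(i,y,q)$ |
| $(v_{k,u},h_k)$ | $\pi(k,y,g_y)$ | $\tau$ |
| $(h_k,z)$ | $\tau$ | $\tau$ |

The hubs form a vertex cover. The $s$–$z$ routes correspond to the selections $u_1,\dots,u_k$.

The arrival times on the first link differ by less than $\delta$. So the profile at $h_0$ is $(\pi(0,y,0))_y$. By Lemma 5 and induction, the profile at $v_{k,u_k}$ is
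$$A_y=\pi\Big(k,y,\min\Big\{\sum_i u_i[y],M\Big\}\Big).$$

Let $e=(v_{k,u_k},h_k)$. The route is robust exactly when $\alpha_e(A_y,x-y)\le\tau$ for all $y$. All arcs of $e$ arrive at $\tau$. So this condition says that at least $x-y+1$ of them depart at time $A_y$ or later. Equivalently, $A_y\le\pi(k,y,g_y)$ for all $y$, which means $\sum_i u_i\le g$. ∎

**Proof of Theorem 2(b) and (c).** The problem $k$-OV is Vector Packing with $g=(k-1,\dots,k-1)$. Lemma 11 gives $\mathrm{vc}\le k+1$ and $m=O(k^2dN)$. For fixed $k\ge2$, an $O(m^{k-\varepsilon})$ algorithm on these instances would refute SETH. This is (b).

For (c), consider the W[2]-hard problem of finding a dominating set of size at most $k$ [7]. Give each vertex the 0/1 vector that is 0 exactly on its closed neighborhood. Taking $k$ copies of this list gives an equivalent $k$-OV instance, to which we apply Lemma 11. ∎

### 5.2 Storing vectors in delay costs

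**Lemma 12.** Consider a Vector Covering instance. Let $B\ge2$ be an integer that bounds the entries of $g$ and of all sums $u_1+\dots+u_k$. The instance reduces to DRR with
$$f\le k(d+1),\qquad m=O\Big(d^2B\Big(d+\sum_i|U_i|\Big)\Big).$$
In addition, we can ensure either one of the following:

- (i) $\ell=d+1$ and $\delta=1$;
- (ii) $\mathrm{vc}=O(k+d)$.

*Proof.* Put $x=(d+1)B-1$. For (i), take $\delta=1$ and $\beta=x+1$. For (ii), take $\delta=x+1$ and $\beta=2$.

The graph will be layered: $s$ is in layer 0, and every link advances one layer. For $0\le y\le d$, put
$$\pi(\sigma,y)=2\delta\big((d+1)\sigma+y\big).$$
For a route ending in layer $\sigma\ge1$, define its *counters* by
$$c_y=C_\sigma(\pi(\sigma,y-1))\qquad(1\le y\le d+1).$$
They satisfy $c_1\le\dots\le c_{d+1}$.

*Weighted links.* Let $\omega\in\{0,\dots,\delta\}^d$, and set $\omega_0=0$. A link of weight $\omega$ leaving layer $\sigma$ has a group of arcs for each $y=0,\dots,d$. All arcs of group $y$ depart at time $\pi(\sigma,y)$.

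- If $\omega_y=0$, the group has one arc, arriving at $\pi(\sigma+1,y)-\delta$.
- If $\omega_y>0$, the group has $\omega_y$ arcs, arriving at $\pi(\sigma+1,y-1)-r$ for $r=0,\dots,\omega_y-1$.

All traversal times are positive.

Fix $y\in\{1,\dots,d+1\}$, and let $\tau=\pi(\sigma+1,y-1)$. Arcs in groups below $y$ arrive by time $\tau$ even when delayed, so they have infinite cost $\kappa_\tau$. If $y\le d$, group $y$ has total cost $\omega_y$. Arcs in higher groups arrive after $\tau$ and have cost 0.

Term $j$ of (2) sums over the groups numbered $j$ or higher. It is therefore infinite for $j<y$, and equals $c_j$ for $j>y$. For $j=y$, it equals $c_y+\omega_y$ if $y\le d$, and $c_{d+1}$ otherwise. So the link updates the counters by
$$c'_y=\min\{c_y+\omega_y,\ c_{y+1}\}\quad(1\le y\le d),\qquad c'_{d+1}=c_{d+1}.\tag{4}$$

For $\omega\in\{0,\dots,x+1\}^d$, an *$\omega$-path* is a path of $\beta$ weighted links whose weights sum to $\omega$. It exists because $\beta\delta\ge x+1$. Let $\mathbf e_y$ be the $y$-th unit vector. By (4), an $a\mathbf e_y$-path replaces $c_y$ by $\min\{c_y+a,c_{y+1}\}$ and changes no other counter.

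*The graph.* Concatenate the following five parts.

1. Start with a link from $s$ that has a single arc, departing and arriving at $\pi(1,d)-\delta$. Now $c_1=\dots=c_d=0$ and $c_{d+1}=\infty$.

2. For $y=d,\dots,1$, append a $yB\mathbf e_y$-path. Call the end vertex $h_0$. Now $c_y=yB$ for $y\le d$.

3. For $i=1,\dots,k$, join $h_{i-1}$ to a new vertex $h_i$ by internally disjoint paths, one $u$-path for each $u\in U_i$. Let $w$ be the sum of the vectors chosen by a route. Since $w_y\le B$, the first term in (4) is at most $(y+1)B\le c_{y+1}$ throughout this part. So at $h_k$ we have $c_y=yB+w_y$.

4. For $y=d,\dots,1$, append an $(x+1-yB-g_y)\mathbf e_y$-path. The coefficient is nonnegative because $g_y\le B$. This path sets $c_y$ to $\min\{x+1+w_y-g_y,\ c_{y+1}\}$. At the end of this part,
$$c_1=x+1+\min_{1\le y\le d}(w_y-g_y).$$

5. From the current layer $\sigma$, append a link to $z$ with a single arc, departing and arriving at $\pi(\sigma,0)$.

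By (1), the route is robust exactly when $c_1>x$ after part 4. This is equivalent to $w\ge g$.

*The parameters.* There are $2d+\sum_i|U_i|$ paths, each with $O(d^2B)$ arcs. This gives the bound on $m$.

Each of $h_0,\dots,h_{k-1}$ has $d+1$ departure times. Deleting these $k(d+1)$ vertex–time pairs leaves an acyclic digraph in which every vertex has at most one outgoing link. Its underlying graph is a forest, so $f\le k(d+1)$.

In case (i), every weighted link has exactly $d+1$ arcs. In case (ii), all vertices except the midpoints of the paths in part 3 form a vertex cover of size $O(k+d)$. ∎

### 5.3 Proof of Theorem 3(b) and (c)

We use two known results about Subset Sum with $n$ items and target $T$.

- Under SETH, there is no $T^{1-\varepsilon}n^{O(1)}$ algorithm for any $\varepsilon>0$ [8, Theorem 1].
- Under ETH, there is an $\eta>0$ such that instances with $n\le N$ and $T\le2^N$ cannot be solved in time $O(2^{\eta N})$. This follows from sparsification and the textbook reduction from 3-SAT; see [9].

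We split numbers into digits and enumerate the carries, as in [10]. Discard items larger than $T$. Fix a constant $p\ge2$, and put $Q=\lfloor T^{1/p}\rfloor+1$. Let $v(a)\in\{0,\dots,Q-1\}^p$ be the base-$Q$ digit vector of item $a$.

A subset has sum $T$ exactly when the sum $h\in\{0,\dots,nQ-1\}^p$ of its digit vectors satisfies $\sum_{j=0}^{p-1}h_jQ^j=T$. In such a vector, $h_j$ is determined modulo $Q$ by $h_0,\dots,h_{j-1}$. So there are at most $n^p$ candidates $h$, and we can list them in polynomial time.

Let $S=\sum_a\|v(a)\|_1$. For each candidate with $\|h\|_1\le S$, form a Vector Covering instance of dimension $d=p+1$, with
$$U_a=\{(v(a),0),\ (\mathbf 0,\|v(a)\|_1)\},\qquad g=(h,\ S-\|h\|_1).$$
Every selection has total coordinate sum $S$, and so does $g$. Hence a selection covers $g$ only if its sum equals $g$. The instance is therefore positive exactly when some subset has digit sum $h$. We may take $B=npQ$.

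**Part (b).** Lemma 12(i) gives $\ell=p+2$ and $m\le T^{1/p}n^{O(1)}$. For $0<\varepsilon\le1$, an $O(m^{\ell-2-\varepsilon})$ algorithm would solve Subset Sum in time $T^{1-\varepsilon/p}n^{O(1)}$. This contradicts SETH.

**Part (c).** Suppose $n\le N$ and $T\le2^N$. Split the items into $p$ groups of size at most $\lceil n/p\rceil$. Replace the sets $U_a$ of each group by their sumset, which has at most $2^{\lceil n/p\rceil}$ vectors. Now $k=p$, and Lemma 12 gives
$$f\le p(p+2),\qquad m\le2^{2N/p}N^{O(1)}.$$
An $F(f)m^{o(\sqrt f)}$ algorithm would solve Subset Sum in time $2^{\eta_pN}N^{O_p(1)}$, where $\eta_p\to0$ as $p\to\infty$. For a sufficiently large constant $p$, this contradicts ETH. ∎

### 5.4 Proof of Theorem 4

The algorithms were given in Section 3.2. A subset of $\{x,\ell,\mathrm{vc},f\}$ that contains none of the three tractable pairs is contained in $\{x,\mathrm{vc}\}$, $\{\ell,f\}$ or $\{\mathrm{vc},f\}$. DRR is W[1]-hard for these three pairs by Lemma 10 together with Lemma 11, Lemma 12(i) and Lemma 12(ii), respectively. ∎

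## 6. Remaining gaps

Under SETH, the exponents for $x$ and $\mathrm{vc}$ are exact. We have determined the exponent for $\ell$ only up to an additive constant, and the exponent for $f$ only up to a constant factor. The reductions in Section 5 use nonzero traversal times, and Lemmas 11 and 12(ii) use a delay $\delta$ that grows with the input. Both are allowed in the problem of [1]. Theorem 1 needs neither.

## References

[1] E. Füchsle, H. Molter, R. Niedermeier, M. Renken. Delay-robust routes in temporal graphs. *STACS 2022*, LIPIcs 219, 30:1–30:15. arXiv:2201.05390.

[2] A. Casteigts, A.-S. Himmel, H. Molter, P. Zschoche. Finding temporal paths under waiting time constraints. *Algorithmica* 83 (2021), 2754–2802.

[3] D. E. Knuth. A generalization of Dijkstra's algorithm. *Information Processing Letters* 6 (1977), 1–5.

[4] R. Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. *Theoretical Computer Science* 348 (2005), 357–365.

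[5] M. Pătraşcu, R. Williams. On the possibility of faster SAT algorithms. *SODA 2010*.

[6] H. L. Bodlaender, C. Groenland, J. Nederlof, C. M. F. Swennenhuis. Parameterized problems complete for nondeterministic FPT time and logarithmic space. *FOCS 2021*. arXiv:2105.14882.

[7] M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, S. Saurabh. *Parameterized Algorithms*. Springer, 2015.

[8] A. Abboud, K. Bringmann, D. Hermelin, D. Shabtay. SETH-based lower bounds for Subset Sum and Bicriteria Path. *SODA 2019*. arXiv:1704.04546.

[9] K. Jansen, F. Land, K. Land. Bounding the running time of algorithms for scheduling and packing problems. *SIAM Journal on Discrete Mathematics* 30 (2016), 343–366.

[10] A. Abboud, K. Lewi, R. Williams. Losing weight by gaining edges. *ESA 2014*.
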